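# Uniqueness and the K-property of equilibrium states by swapping two orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Call's theorem that flows and homeomorphisms with a suitable λ-decomposition have a unique equilibrium state, and that it has the K-property. Both conclusions come from one entropy computation, in which two independent orbits exchange their futures at rare random times. The proof uses only textbook ergodic theory and treats flows and homeomorphisms together.

## 1. The theorem

Let $(f_t)$ be a continuous flow ($t\in\mathbb R$) or the iterates of a homeomorphism ($t\in\mathbb Z$) on a compact metric space $(X,d)$, and put $f=f_1$. In discrete time all times are integers, and $\int_a^b$ means $\sum_{a\le t<b}$.

Let $\varphi:X\to\mathbb R$ be continuous, with topological pressure $P(\varphi)$. An invariant probability measure $\mu$ is an *equilibrium state* if $P_\mu(\varphi):=h_\mu(f)+\int\varphi\,d\mu$ equals $P(\varphi)$. A flow has the K-property if its time-one map does. We write $P(B,\varphi)$ for the pressure on a compact invariant set $B$, with $P(\emptyset,\varphi)=-\infty$.

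An *orbit segment* is a pair $(x,t)$ with $t>0$. Let $\mathcal C$ be a collection of segments.

- $\mathcal C$ has *specification at scale $\delta$* if there is a gap $\tau$ such that, for any finitely many $(x_i,t_i)\in\mathcal C$, some $z$ satisfies $d(f_{s+\sum_{j<i}(t_j+\tau)}z,f_sx_i)\le\delta$ for all $i$ and $0\le s<t_i$.
- $\varphi$ has the *Bowen property* on $\mathcal C$ if, for some $\epsilon>0$, the quantity $|\int_0^t(\varphi(f_sx)-\varphi(f_sy))\,ds|$ is bounded over all $(x,t)\in\mathcal C$ and all $y$ with $d(f_sx,f_sy)\le\epsilon$ for $0\le s<t$.

Let $\Gamma_\epsilon(x)=\{y:d(f_tx,f_ty)\le\epsilon\text{ for all }t\}$. For a homeomorphism, $\mathrm{NE}(\epsilon)$ is the set of $x$ with $\Gamma_\epsilon(x)\ne\{x\}$. For a flow, it is the set of $x$ such that $\Gamma_\epsilon(x)$ lies in no arc $f_{[-s,s]}x$. Put
$$P^\perp_{\exp}(\varphi)=\lim_{\epsilon\to0}\ \sup\{P_\mu(\varphi):\mu(\mathrm{NE}(\epsilon))=1\}.$$

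Let $\lambda:X\to[0,\infty)$ be bounded and lower semicontinuous. The good collection $\mathcal G(\eta)$ of the λ-decomposition consists of the segments $(x,t)$ with
$$\int_0^r\lambda(f_sx)\,ds\ge\eta r\quad\text{and}\quad\int_{t-r}^t\lambda(f_sx)\,ds\ge\eta r\qquad(0<r\le t).$$
Finally, let $U$ be the open set $\{\lambda>0\}$, let $\Phi(x,y)=\varphi(x)+\varphi(y)$, and put
$$B_\infty=\{x:\lambda(f_tx)=0\ \ \forall t\},\qquad \tilde B_\infty=\{(x,y):\lambda(f_tx)\lambda(f_ty)=0\ \ \forall t\}.$$

**Theorem 1.** *Assume:*

- **(H1)** $P^\perp_{\exp}(\varphi)<P(\varphi)$.
- **(H2)** *For every $\eta>0$, $\mathcal G(\eta)$ has specification at every scale, and $\varphi$ has the Bowen property on $\mathcal G(\eta)$.*
- **(H3)** $P(\tilde B_\infty,\Phi)<2P(\varphi)$.

*Then $\varphi$ has a unique equilibrium state, and it has the K-property. The conclusion still holds if (H3) is replaced by:*

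- **(H3′)** $P(B_\infty,\varphi)<P(\varphi)$ *and, in discrete time only, $U\cap f^{-n}U\neq\emptyset$ for two consecutive integers $n\ge 0$.*

### Previous results

Bowen [B2] proved uniqueness for expansive homeomorphisms with specification and potentials with the Bowen property. Ledrappier [L] obtained the K-property in that setting, by showing that it follows from uniqueness for $\Phi$ on $X\times X$. Climenhaga and Thompson [ClT] extended Bowen's theorem to non-uniform hypotheses, and Call and Thompson [CaT] carried out Ledrappier's strategy for flows with λ-decompositions.

Call [C, Theorems A and B] proved Theorem 1 under (H1)–(H3) together with asymptotic entropy expansiveness, or alternatively upper semicontinuity of entropy on $X\times X$. That proof has three main parts.

1. The decomposition is lifted to $X\times X$, and the pressure of its bad segments is estimated.
2. Uniqueness on $X\times X$ is proved by the method of [ClT], which needs uniform bounds on partition sums, a Gibbs property and an approximation lemma. For flows it also needs the theory of product expansivity and the spectral proof of weak mixing in [CaT].
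3. Ledrappier's criterion is proved using the relatively independent joining over the Pinsker factor.

Recently Wang [W] established the K-property directly in the framework of non-uniform specification, under a controlled specification hypothesis. I have seen only excerpts of that preprint. I therefore make no detailed comparison with its proof, and claim no priority for the weaker hypotheses in Theorem 1.

### What is new

The contribution is the proof. It uses none of the three parts above and no prior uniqueness theorem. They are replaced by Theorem 3, whose idea is as follows.

Run two independent orbits of an equilibrium state, and at each of many opportunities swap their futures with a small probability $p$. Each swap costs a bounded amount of pressure. A nontrivial partition of zero entropy would let us locate the swaps almost for free, so each swap would also gain entropy $\log(1/p)$. For small $p$ the gain exceeds the cost, which is impossible. The argument does not assume ergodicity, so it proves uniqueness as well.

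Passing to $X\times X$ is Ledrappier's idea. Gaining entropy by switching between two orbits is the splicing idea of Petersen, Quas and Shin [PQS]; see also [Q]. Proving uniqueness by gluing typical segments of two measures appears in work of Climenhaga [Cl] and Pavlov [P]. Lemma 2 is a variant of results in [B1] and [ClT], and is proved here in full.

## 2. Standard facts

For a homeomorphism $f$, write $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, $S_n\varphi=\sum_{0\le i<n}\varphi\circ f^i$ and $\xi^n=\bigvee_{0\le i<n}f^{-i}\xi$. Products carry the maximum metric. Besides the theorems of Birkhoff and Poincaré, we use the following facts; see [Wa, FH, G, CoT].

**(F1)** $P(\varphi)$ is the supremum of $P_\mu(\varphi)$ over invariant measures, and also over ergodic ones. The pressure of a flow equals that of $f_1$ with the potential $\int_0^1\varphi\circ f_s\,ds$. For a homeomorphism and any $(L,\delta)$-separated sets $E_L$, the definition of pressure gives $\limsup_L\frac1L\log\sum_{w\in E_L}e^{S_L\varphi(w)}\le P(\varphi)$.

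**(F2)** $P(\Phi)=2P(\varphi)$ and $h_{\mu\times\mu}=2h_\mu$. Entropy is affine in the measure. Hence, when the pressure is finite, an equilibrium state conditioned on an invariant set of positive measure is again an equilibrium state.

**(F3)** (Rokhlin–Sinai.) $(X,f,\mu)$ has the K-property if and only if $h_\mu(f,\{A,A^c\})>0$ whenever $0<\mu(A)<1$. In particular, the K-property implies ergodicity.

**(F4)** (Pinsker's formula.) For finite partitions $\alpha,\zeta$,
$$h_\mu(f,\alpha\vee\zeta)=h_\mu(f,\alpha)+\lim_k\tfrac1kH_\mu\Big(\zeta^k\,\Big|\bigvee_{i\in\mathbb Z}f^{-i}\alpha\Big).$$

**(F5)** For finitely valued random variables we use the chain rule and three inequalities.

- (a) $H(W)+\mathbb E\,u(W)\le\log\sum_we^{u(w)}$ for every real function $u$.
- (b) (Fano.) If a bit can be guessed from $Y$ with error probability at most $\beta\le\frac12$, its conditional entropy given $Y$ is at most $H_2(\beta):=-\beta\log\beta-(1-\beta)\log(1-\beta)$.
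- (c) The mutual information $I(J;\omega)$ is the average relative entropy of the law of $\omega$ given $J$ with respect to the law of $\omega$. By Jensen's inequality, a law carried by an event of prior probability $b$ has relative entropy at least $\log(1/b)$.

## 3. Entropy at a fixed scale

In Sections 3 and 4, $f$ is any homeomorphism of a compact metric space. Put $d_\infty(x,y)=\sup_{i\in\mathbb Z}d(f^ix,f^iy)$. Call an invariant measure *$\epsilon$-tame* if, for almost every $x$, the ball $\{y:d_\infty(x,y)\le\epsilon\}$ is totally bounded in the metric $d_\infty$. This property passes to products and to absolutely continuous invariant measures.

**Lemma 2.** *Let $\nu$ be $\epsilon$-tame, and let $\xi$ be a finite Borel partition (modulo null sets) whose cells have $d_T$-diameter at most $\epsilon$. Then $H_\nu(\xi)\ge Th_\nu(f)$.*

*Proof.* Here names and refinements are taken with respect to $G=f^T$. Let $\zeta=\{Z_1,\dots,Z_l\}$ be a Borel partition and let $\gamma>0$. Choose compact sets $C_i\subset Z_i$ so that
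$$\theta=\{\textstyle\bigcup_iC_i,\ Z_1\setminus C_1,\dots,Z_l\setminus C_l\}$$
has $H_\nu(\theta)<\gamma$. Let $\rho>0$ be smaller than the distances between the sets $C_i$. Two points in the same cell of $\theta$ and within distance $\rho$ lie in the same cell of $\zeta$.

Let $\mathcal A=\bigvee_{i\in\mathbb Z}G^{-i}(\xi\vee\theta)$. The atom of $\mathcal A$ containing $x$ lies in $\{y:d_\infty(x,y)\le\epsilon\}$. So almost every atom is a finite union of sets of $d_\infty$-diameter less than $\rho$, and the two-sided $\zeta$-name is constant on each of these sets.

Thus almost every conditional measure given $\mathcal A$ sees only finitely many $\zeta$-names. By bounded convergence, $\frac1kH_\nu(\zeta^k\mid\mathcal A)\to0$. Now (F4) gives
$$h_\nu(G,\zeta)\le h_\nu(G,\xi\vee\theta)\le H_\nu(\xi)+\gamma .$$
Since $\zeta$ and $\gamma$ are arbitrary and $h_\nu(G)=Th_\nu(f)$, the lemma follows. ∎

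## 4. The swapping argument

Call a Borel set $R$ a *gluing set* if, for every sufficiently small $\delta>0$, the segments $(x,n)$ with $x,f^nx\in R$ satisfy:

- **(G1)** they have specification at scale $\delta$, with some integer gap $\tau\ge0$;
- **(G2)** there is a constant $V$ such that $|S_n\varphi(x)-S_n\varphi(y)|\le V$ for every such segment and every $y$ with $d_n(x,y)\le2\delta$.

**Theorem 3.** *Let $P(\varphi)<\infty$, and let $\mu$ be an $\epsilon$-tame equilibrium state for some $\epsilon>0$, not assumed ergodic. If there are gluing sets of $\mu$-measure arbitrarily close to $1$, then $\mu$ has the K-property.*

*Proof.* Subtract a constant from $\varphi$ so that $P(\varphi)=0$. Put $F=f\times f$ and $\sigma(x,y)=(y,x)$. Suppose $\mu$ is not K. By (F3) there is a Borel set $A$, with indicator $\chi$, such that
$$h_\mu(f,\{A,A^c\})=0,\qquad a:=\mu(A)\mu(A^c)>0 .$$

**Step 1: constants.** Choose compact sets $A_1\subset A$ and $A_0\subset A^c$ such that $D=X\setminus(A_0\cup A_1)$ has $\mu(D)<a/4$. Choose a gluing set $R$ with $\mu(R)^2>1-a$. Fix $\delta,\tau,V$ as in (G1) and (G2), with $4\delta<\min\{\epsilon,d(A_0,A_1)\}$. The indicator $\chi'$ of the closed $2\delta$-neighbourhood of $A_1$ satisfies
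$$\chi'(v)=\chi(x)\quad\text{whenever }d(v,x)\le2\delta\text{ and }x\notin D.\tag{1}$$

Define
$$g(x,y)=|\chi(f^\tau x)-\chi(y)|-2\cdot\mathbf 1_D(f^\tau x)-2\cdot\mathbf 1_D(y).$$
Then $g\le1$ and $\int g\,d(\mu\times\mu)=2a-4\mu(D)>a$. By Birkhoff's theorem, the $F$-invariant set $\{\liminf_n\frac1nS_ng>0\}$ has measure greater than $a$. It therefore meets $R\times R$ in positive measure.

Let $Q$ consist of those points of this invariant set that visit $R\times R$ infinitely often in both time directions. By Poincaré recurrence, $Q\cap(R\times R)$ has positive measure. Put
$$\nu=(\mu\times\mu)(\,\cdot\mid Q),\qquad r=\nu(R\times R)>0,\qquad h=h_\nu(F).$$
The measure $\nu$ is $\epsilon$-tame, and (F2) gives $h+\int\Phi\,d\nu=0$. Set
$$C=2V+\tau\|\Phi\|_\infty,\qquad p=e^{-C-1}.$$
By the definition of $Q$, we can fix $n>\tau$ so large that
$$\beta:=\nu\{S_{n-\tau}g\le0\}\le\tfrac12\quad\text{and}\quad H_2(\beta)<pr.\tag{2}$$
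From now on $T=mn$, and only $m\to\infty$ varies.

**Step 2: random swaps.** Let $q=(x,y)$ have law $\nu$. Independently of $q$, let $\omega\subset\{1,\dots,m-1\}$ contain each element independently with probability $p$. Put
$$J=\{j\in\omega:F^{jn}q\in R\times R\},\qquad k=|J|,\qquad c(t)=|\{j\in J:jn\le t\}|.$$
Then $\mathbb Ek=(m-1)pr$.

Cut the segment $(q,T)$ at the times $jn$, $j\in J$. Extend the first piece backwards and the last piece forwards to visits to $R\times R$. Apply $\sigma$ to every second piece, and glue the pieces by (G1) in each coordinate. After discarding the extensions, we have a point $z\in X\times X$ with
$$d(F^{t+\tau c(t)}z,\ \sigma^{c(t)}F^tq)\le\delta\qquad(0\le t<T).$$

For each $L$, fix an ordered maximal $(L,\delta)$-separated set $E_L\subset X\times X$. By maximality, some $w\in E_{T+\tau k}$ satisfies
$$d(F^{t+\tau c(t)}w,\ \sigma^{c(t)}F^tq)\le2\delta\qquad(0\le t<T).\tag{3}$$
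Take the first such $w$ and put $W=(k,w)$. This is a finitely valued Borel function of $(q,\omega)$. We estimate the three terms in
$$H(W,J)=H(W)+H(J\mid W).$$

**Step 3: each swap gains $\log(1/p)$.** Fix $\omega$. By (3), the level sets of $q\mapsto(W,J)$ have $d_T$-diameter at most $4\delta<\epsilon$. Since $q$ is independent of $\omega$, Lemma 2 gives $H(W,J\mid\omega)\ge Th$.

Given $J=J_0$, the set $\omega$ must contain $J_0$, an event of prior probability $p^{|J_0|}$. So $I(J;\omega)\ge\log(1/p)\,\mathbb Ek$ by (F5c). Therefore
$$H(W,J)\ \ge\ H(W,J\mid\omega)+I(J;\omega)\ \ge\ Th+(C+1)\,\mathbb Ek.\tag{4}$$

**Step 4: each swap costs at most $C$.** Consider the orbit of $q$ between its first and last visits to $R\times R$ during $[0,T]$. The cuts divide this part into at most $k+1$ pieces, each with both endpoints in $R\times R$. Let $\ell$ be the number of times in $[0,T)$ outside these pieces, with $\ell=T$ if there is no visit.

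A time $t$ is counted in $\ell$ only if there is no visit in $[0,t]$ or none in $[t+1,T]$. The probability $\pi_s$ of no visit in $s$ consecutive times tends to $0$, by the definition of $Q$. Hence $\mathbb E\ell\le2\sum_{s=1}^T\pi_s=o(m)$.

Apply (3) and (G2) to both coordinates of each piece. Since $\Phi\circ\sigma=\Phi$, and the gaps have total length $\tau k$,
$$|S_{T+\tau k}\Phi(w)-S_T\Phi(q)|\le2V(k+1)+(\tau k+2\ell)\|\Phi\|_\infty .$$
As $\mathbb E\,S_T\Phi(q)=-Th$, we get $\mathbb E\,S_{T+\tau k}\Phi(w)\ge-Th-C\,\mathbb Ek-o(m)$. On the other hand, (F5a), (F1) and $P(\Phi)=0$ give
$$H(W)+\mathbb E\,S_{T+\tau k}\Phi(w)\le\log\sum_{i=0}^{m-1}\ \sum_{v\in E_{T+\tau i}}e^{S_{T+\tau i}\Phi(v)}\le o(m).$$
Thus
$$H(W)\le Th+C\,\mathbb Ek+o(m).\tag{5}$$

**Step 5: the swaps can be located.** Let $N=(\chi(f^tx),\chi(f^ty))_{0\le t<T}$. By concavity of entropy and the choice of $A$,
$$(\mu\times\mu)(Q)\,H(N)\le2H_\mu(\{A,A^c\}^T)=o(m).$$

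Suppose we know $W$, $N$ and $J\cap[1,j)$, and wish to decide whether $j\in J$. Put $i=|J\cap[1,j)|$. For $jn\le t<(j+1)n-\tau$, let $v_t$ be the first coordinate of $\sigma^iF^{t+\tau(i+1)}w$.

- If $j\notin J$, then (3) at time $t+\tau$ gives $d(v_t,f^{t+\tau}x)\le2\delta$.
- If $j\in J$, then (3) at time $t$ gives $d(v_t,f^ty)\le2\delta$.

We know the word $(\chi'(v_t))_t$ and the two candidate words $(\chi(f^{t+\tau}x))_t$ and $(\chi(f^ty))_t$. Guess the case whose candidate is nearer to $(\chi'(v_t))_t$ in Hamming distance, breaking ties by a fixed rule.

By (1), the distance to the correct candidate is at most
$$b=\sum_t\big(\mathbf 1_D(f^{t+\tau}x)+\mathbf 1_D(f^ty)\big).$$
The inequality $S_{n-\tau}g(F^{jn}q)>0$ says exactly that the two candidates differ in more than $2b$ places, and in that case the guess is right. By invariance of $\nu$, the error probability is at most $\beta$. The chain rule and (F5b) now give
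$$H(J\mid W)\le H(N)+\sum_{j=1}^{m-1}H\big(\mathbf 1_{j\in J}\,\big|\,W,N,J\cap[1,j)\big)\le mH_2(\beta)+o(m).\tag{6}$$

**Conclusion.** Together, (4), (5) and (6) yield
$$(m-1)pr=\mathbb Ek\le mH_2(\beta)+o(m).$$
Letting $m\to\infty$ contradicts (2). ∎

## 5. Proof of Theorem 1

We check the hypotheses of Theorem 3 for every equilibrium state. For a flow we apply that theorem to $f=f_1$ and the potential $\int_0^1\varphi\circ f_s\,ds$. By (F1), equilibrium states of the flow are equilibrium states for this pair.

**Step 1: equilibrium states exist and are tame.** By (H1), fix $\epsilon_0>0$ with
$$\sup\{P_\mu(\varphi):\mu(\mathrm{NE}(\epsilon_0))=1\}<P(\varphi).\tag{7}$$
By uniform continuity, there is $\epsilon>0$ such that $d_\infty(x,y)\le\epsilon$ implies $y\in\Gamma_{\epsilon_0}(x)$. Compact orbit arcs of a flow are totally bounded for $d_\infty$, because $d_\infty(f_sx,f_{s'}x)\le\sup_yd(y,f_{s-s'}y)$. So, in either setting, every invariant measure that vanishes on the invariant set $\mathrm{NE}(\epsilon_0)$ is $\epsilon$-tame.

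Take ergodic measures $\mu_i$ with $P_{\mu_i}(\varphi)\to P(\varphi)$, converging weakly to some $\mu_*$. By (7) they are $\epsilon$-tame for large $i$. Let $\xi$ be a finite partition into sets of diameter at most $\epsilon$ with $\mu_*$-null boundaries. By Lemma 2, for every $T$,
$$\limsup_ih_{\mu_i}(f)\le\lim_i\tfrac1TH_{\mu_i}(\xi^T)=\tfrac1TH_{\mu_*}(\xi^T).$$
Hence $P(\varphi)<\infty$, and letting $T\to\infty$ shows that $\mu_*$ is an equilibrium state.

From now on, $\mu$ is any equilibrium state. By (7) and (F2), $\mu(\mathrm{NE}(\epsilon_0))=0$, so $\mu$ is $\epsilon$-tame.

**Step 2: (H3) implies (H3′).** Since $B_\infty\times B_\infty\subset\tilde B_\infty$, (H3) gives $P(B_\infty,\varphi)<P(\varphi)$. By (F1) and (F2), these two pressure gaps force $\mu(B_\infty)=0$ and $(\mu\times\mu)(\tilde B_\infty)=0$.

In discrete time it follows that $\mu(U)>0$, so $U\times fU$ is not contained in $\tilde B_\infty$. Thus there are $x,y\in U$ and $n\in\mathbb Z$ with $f^nx,f^{n+1}y\in U$. The consecutive integers $|n|$ and $|n+1|$ are as required.

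From here on we use only (H3′), which still gives $\mu(B_\infty)=0$.

**Step 3: the gaps can be varied.** We claim that for all small $\eta$ and all $\delta>0$ there is $\tau_0$ such that segments of $\mathcal G(\eta)$ can be $\delta$-shadowed with any prescribed gaps of length at least $\tau_0$.

Let $\tau_1$ be the gap given by (H2). Inserting good segments of lengths $l_1,\dots,l_j$ between two given segments produces the gap $\tau_1+\sum_i(l_i+\tau_1)$. It suffices to show that these numbers include all large times.

- For a flow, take $x\in U$ and $\eta<\lambda(x)$. By lower semicontinuity, $(x,l)\in\mathcal G(\eta)$ for all $l$ in some interval $(0,s]$. We obtain every gap in $(j+1)\tau_1+(0,js]$.
- For a homeomorphism, if $x,f^nx\in U$ with $n\ge0$, then $(x,n+1)\in\mathcal G(\eta)$ for small $\eta$. So (H3′) supplies good segments of two consecutive lengths $l,l+1$. We obtain every integer gap in $\tau_1+j(l+\tau_1)+[0,j]$.

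In both cases successive intervals overlap for large $j$, which proves the claim.

**Step 4: there are large gluing sets.** For $M\in\mathbb N$, let $R_M$ be the set of $x$ for which there are rational times $s,s'\in[0,M]$ with
$$\int_{-s}^{-s+r}\lambda(f_tx)\,dt\ge\frac rM\quad\text{and}\quad\int_{s'-r}^{s'}\lambda(f_tx)\,dt\ge\frac rM\qquad\text{for all }r>0.$$
These sets increase with $M$. They are Borel, since it suffices to test rational $r$.

We show that $\mu(R_M)\to1$. The forward and backward averages of $\lambda$ converge almost everywhere to the same invariant function $\bar\lambda$. On $Z=\{\bar\lambda=0\}$ we have $\int_Z\lambda\,d\mu=0$, so $\mu(Z\cap U)=0$. Countably many translates $f_tU$ cover $X\setminus B_\infty$, and therefore $\mu(Z)=0$.

So almost every $x$ visits the open set $U$ at some rational time $-s\le0$. The forward averages from that time are positive for all $r>0$ and tend to $\bar\lambda(x)>0$. For a flow they are also continuous in $r$, and bounded away from $0$ near $r=0$ by lower semicontinuity. Their infimum is thus positive. The same argument applies to backward averages from a future visit to $U$; in discrete time, take $s'$ one step after that visit. Hence $x\in R_M$ for some $M$.

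Now fix $M$ so large that Step 3 applies to $\eta=1/M$. If $x,f^nx\in R_M$, take $s$ from $x$ and $s'$ from $f^nx$. Then
$$(f_{-s}x,\ s+n+s')\in\mathcal G(1/M).$$
So every segment with endpoints in $R_M$ becomes good when extended by at most $M$ at each end.

For (G1), take an integer $\tau\ge\tau_0+2M$ and glue the extended segments with the gaps $\tau-s_i'-s_{i+1}\ge\tau_0$. The original segments are then shadowed with gap exactly $\tau$.

For (G2), let $\delta$ be small. By uniform continuity, $d_n(x,y)\le2\delta$ keeps the two orbits within the Bowen scale of $\mathcal G(1/M)$ throughout $[-M,n+M)$. So we may take $V$ to be the Bowen bound for $\mathcal G(1/M)$ plus $4M\|\varphi\|_\infty$. Thus $R_M$ is a gluing set.

**Step 5: conclusion.** By Theorem 3, every equilibrium state has the K-property, and in particular is ergodic. The average of two distinct equilibrium states would be a non-ergodic equilibrium state. So there is exactly one. ∎

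**Remarks.**

1. The good collection of a one-sided λ-decomposition contains $\mathcal G(\eta)$. So Theorem 1 also contains the one-sided versions in [C].
2. The discrete-time condition in (H3′) cannot be omitted. Let $f$ exchange two points, let $\lambda$ be the indicator of one of them, and let $\varphi=0$. Good segments start at that point and have odd length, so specification holds with gap $1$. All the other hypotheses hold, with $B_\infty=\emptyset$, but the invariant measure is not K.
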